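\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathrsfs,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Skew Products and Hankel Forms on the Hardy Space of Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr{H}^2$ be the space of Dirichlet series with square summable coefficients. We prove the conjecture of Brevig and Perfekt that the weak product $\mathscr{H}^2\odot\mathscr{H}^2$ is strictly smaller than the skew product $\partial^{-1}(\mathscr{H}^2\odot\partial\mathscr{H}^2)$. In fact, the Schur multiplier $\log n/\log(mn)$ has norm $\pi^{-1}\log\log\log N+\mathcal{O}(1)$ on the Helson matrices $(\rho(mn))$ with $\rho$ supported in $[1,N]$, and the same holds with $\Omega$ in place of $\log$. The proof uses averages of twisted Dirichlet series to reproduce arbitrary block matrices by means of Helson matrices. It follows that the weak product embeds into no $L^1$ space, and that the bounded Helson matrices are not the image of any $L^\infty$ space. We also show that no bounded projection onto the Helson matrices exists in the Schatten class $S_q$ when $1\leq q<\infty$ and $q\neq2$.
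\end{abstract}

\maketitle

% INTRODUCTION
\section{Introduction} \label{sec:intro}
In the unit disc, the Hardy space $H^1$ can be built from $H^2$ in two ways: as the space of sums $\sum f_\ell g_\ell$, and as the space of primitives of sums $\sum f_\ell g_\ell'$. Brevig and Perfekt \cite{BP16} studied both constructions for Dirichlet series, and conjectured that the second one then gives a strictly larger space than the first. We prove this conjecture and measure the discrepancy up to an additive constant.

Our construction resembles a device from the work of Bailleul and Brevig \cite{BB} on composition operators. They twist a Dirichlet series by $w^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity, and average in order to pass to a problem in the auxiliary variable $w$. We shall attach one such variable to each of a large number of groups of primes.

Let $\mathscr{H}^2$ be the Hilbert space of Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with norm $\|f\|=(\sum|a_n|^2)^{1/2}$. Throughout the paper, $\lambda$ stands for either of the completely additive functions $\log$ and $\Omega$, and
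\[D_\lambda f(s)=\sum_{n=1}^\infty \lambda(n)a_nn^{-s}.\]
Thus $-D_{\log}$ is the usual derivative $\partial$, while $D_\Omega$ is the radial derivative on the infinite polydisc.

\begin{defn}
The \emph{weak product} $\mathscr{K}=\mathscr{H}^2\odot\mathscr{H}^2$ and the \emph{skew product} $\mathscr{K}_\lambda$ consist of the Dirichlet series $F$ for which, respectively,
\begin{align*}
\|F\|_{\mathscr{K}}&=\inf\Big\{\sum_\ell\|f_\ell\|\|g_\ell\|\,:\,F=\sum_\ell f_\ell g_\ell\Big\},\\
\|F\|_{\mathscr{K}_\lambda}&=|F(+\infty)|+\inf\Big\{\sum_\ell\|f_\ell\|\|g_\ell\|\,:\,D_\lambda F=\sum_\ell f_\ell D_\lambda g_\ell\Big\}
\end{align*}
is finite. The sums are countable, and the identities are understood coefficientwise.
\end{defn}

The product rule gives $\|F\|_{\mathscr{K}_\lambda}\leq3\|F\|_{\mathscr{K}}$. Ortega-Cerd\`a and Seip \cite{OS} answered a question of Helson \cite{helson} by showing that $\mathscr{K}$ is a proper subspace of the Hardy space $\mathscr{H}^1$; see \cite{bampouras,BP15} for refinements. This was sharpened in \cite{BP16} to
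\[\mathscr{K}\subseteq\mathscr{K}_{\log}\subsetneq\mathscr{H}^1,\]
and the conjecture is that the first inclusion is strict as well.

By duality, this is a question about the \emph{Helson matrix} of a sequence $\rho$ and its skew counterpart,
\[M(\rho)=\big(\rho(mn)\big)_{m,n\geq1}\qquad\text{and}\qquad M_\lambda(\rho)=\left(\frac{\lambda(n)}{\lambda(mn)}\,\rho(mn)\right)_{m,n\geq1},\]
where we interpret $0/0$ as $0$. Both act on $\ell^2=\ell^2(\mathbb{N})$. Let $C_\lambda(N)$ be the smallest constant such that
\[\|M_\lambda(\rho)\|\leq C_\lambda(N)\|M(\rho)\|\]
for every $\rho$ supported in $[1,N]$.

\begin{thm} \label{thm:main}
Let $\lambda=\log$ or $\lambda=\Omega$. As $N\to\infty$,
\[C_\lambda(N)=\frac{1}{\pi}\log\log\log N+\mathcal{O}(1).\]
In particular $\mathscr{K}\subsetneq\mathscr{K}_\lambda$, and there is a compact Helson matrix $M(\rho)$ for which $M_\lambda(\rho)$ is unbounded.
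\end{thm}

For classical Hankel matrices the corresponding constants are bounded, see \cite{JP}. They are unbounded for Hankel matrices with operator entries \cite{DP,NPTV}. The closest earlier result for Dirichlet series is in \cite{BP16}, where strict inclusion is proved for the spaces obtained by requiring all factors to vanish at $+\infty$.

That requirement deletes the first row and column of $M(\rho)$, and these are the source of the difficulty. One may plant a matrix $A$ in $M(\rho)$ by setting $\rho(p_jq_k)=A_{jk}$ for distinct primes $p_j$ and $q_k$. But then the first row makes $\|M(\rho)\|$ equal to the Hilbert--Schmidt norm of $A$, and no bounded multiplier can increase that norm by more than a constant factor. Our second result shows that the operator norm can nevertheless be recovered, even when the entries are operators. For an array $T=(T_{jk})_{j,k=1}^r$ of bounded operators on a Hilbert space, we put
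\[\|T\|_{\mathrm{sym}}=\max\big(\|(T_{jk})_{j,k}\|,\,\|(T_{kj})_{j,k}\|\big).\]

\begin{thm} \label{thm:universal}
Let $r\geq2$ and $L\geq1$ be integers, and let $\mathscr{P}$ be a set of $2Lr^2$ primes. For $1\leq j,k\leq r$ there are nonnegative sequences $\xi_j$ and $\eta_k$, supported on products of $r^2$ primes from $\mathscr{P}$, and $\rho_{jk}$, supported on products of $2r^2$ primes from $\mathscr{P}$, with the following properties:

{\normalfont(a)} Both $\{\xi_j\}$ and $\{\eta_k\}$ are orthonormal in $\ell^2$, and $\langle M(\rho_{jk})\eta_{k'},\xi_{j'}\rangle$ equals $1$ if $(j',k')=(j,k)$ and $0$ otherwise.

{\normalfont(b)} For every array $T$ of operators,
\[\|T\|_{\mathrm{sym}}\leq\Big\|\sum_{j,k}T_{jk}\otimes M(\rho_{jk})\Big\|\leq\left(1+\frac{1}{L}\right)^{r^2/2}\|T\|_{\mathrm{sym}}.\]
\end{thm}

The transposed array has to appear, because Helson matrices are symmetric. Apart from this, Theorem~\ref{thm:universal} allows us to turn operator valued counterexamples into scalar ones.

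\begin{rem}
A commutative relative of Theorem~\ref{thm:universal} was recently found by Ma, Lu and Zu \cite{MLZ}, who embed translation invariant subspaces of $L^p(G)$, for $G$ a finite abelian group, as complemented subspaces of $\mathscr{H}^p$. Their spaces are subspaces of $L^p$, whereas we shall see that $\mathscr{K}$ is not isomorphic to a subspace of $L^1$.
\end{rem}

There are three further sections:
\begin{itemize}
\item Section~\ref{sec:prelim} sets up the duality and computes the norms of certain averages of twists.
\item Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:universal} and Theorem~\ref{thm:main}.
\item Section~\ref{sec:more} describes all continuous homogeneous multipliers of Helson matrices, rules out every Nehari theorem based on an $L^\infty$ space, and treats projections in Schatten classes.
\end{itemize}

We write $X\ll Y$ if $|X|\leq CY$ for some constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. The indicator sequence of $\{n\}$ is $\delta_n$, Dirichlet convolution is denoted by $*$, and $d\mu$ is the normalized Haar measure of the torus at hand.

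% PRELIMINARIES
\section{Preliminaries} \label{sec:prelim}
\subsection{} For $F(s)=\sum c_nn^{-s}$ and a finitely supported sequence $\rho$, let $[F,\rho]=\sum c_n\rho(n)$. Suppose that $f$ and $g$ have coefficients $a_m$ and $b_n$. Then
\[[fg,\rho]=\sum_{m,n}\rho(mn)a_mb_n.\]
If instead $F(+\infty)=0$ and $D_\lambda F=fD_\lambda g$, then
\[[F,\rho]=\sum_{m,n}\frac{\lambda(n)}{\lambda(mn)}\rho(mn)a_mb_n.\]
The choice $\rho=\delta_n$ shows that the coefficient functionals are continuous. Hence $\mathscr{K}$ and $\mathscr{K}_\lambda$ are Banach spaces, being quotients of the projective tensor product $\ell^2\widehat{\otimes}\ell^2$ and of $\mathbb{C}\oplus(\ell^2\widehat{\otimes}\ell^2)$. The same identities give
\begin{equation} \label{eq:dual}
\|\rho\|_{\mathscr{K}^\ast}=\|M(\rho)\|\qquad\text{and}\qquad\|\rho\|_{\mathscr{K}_\lambda^\ast}=\max\big(|\rho(1)|,\|M_\lambda(\rho)\|\big).
\end{equation}
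The full dual $\mathscr{K}^\ast$ is the space of all bounded Helson matrices, see \cite{BP16,helson}.

\subsection{} For a finite set $B$ of primes, let $\mathbb{N}_B$ be the set of positive integers with all their prime factors in $B$. If $\rho$ is supported in $\mathbb{N}_B$, then so are the nonzero rows and columns of $M(\rho)$, and we regard $M(\rho)$ as an operator on $\ell^2(\mathbb{N}_B)$.

If $B$ and $B'$ are disjoint, then unique factorization identifies $\ell^2(\mathbb{N}_{B\cup B'})$ with $\ell^2(\mathbb{N}_B)\otimes\ell^2(\mathbb{N}_{B'})$. For $\rho$ and $\rho'$ supported in $\mathbb{N}_B$ and $\mathbb{N}_{B'}$, we have
\begin{equation} \label{eq:tensor}
M(\rho*\rho')=M(\rho)\otimes M(\rho').
\end{equation}
This product structure is also behind the examples in \cite{BP15,OS}.

\subsection{} Let $B$ be the union of two disjoint sets $B_0$ and $B_1$ of $L$ primes each. Let $\Omega_0(n)$ and $\Omega_1(n)$ count, with multiplicity, the prime factors of $n$ in $B_0$ and in $B_1$. For $w=(w_0,w_1)\in\mathbb{T}^2$, consider the completely multiplicative function
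\[\chi_w(n)=w_0^{\Omega_0(n)}w_1^{\Omega_1(n)},\qquad n\in\mathbb{N}_B.\]
This resembles the twist of \cite{BB}, with a separate variable for each half of $B$. Our basic symbols are the three averages
\begin{equation} \label{eq:sigma}
\sigma_\nu(n)=\frac{1}{L}\int_{\mathbb{T}^2}\chi_w(n)\,\overline{w_0^{2-\nu}w_1^{\nu}}\,d\mu(w),\qquad\nu=0,1,2,
\end{equation}
which we extend by $0$ outside $\mathbb{N}_B$. They are nonnegative and supported on products of two primes from $B$. We shall compare $M(\sigma_\nu)$ with the matrices
\[G_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad G_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad G_2=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\]
Rows and columns are indexed by $\{0,1\}$, so that $G_\nu(x,y)=1$ exactly when $x+y=\nu$. Let $u_0$ and $u_1$ be the indicator sequences of $B_0$ and $B_1$, normalized in $\ell^2$.

\begin{lem} \label{lem:block}
We have $\langle M(\sigma_\nu)u_y,u_x\rangle=G_\nu(x,y)$. Moreover, for all bounded operators $T_0,T_1,T_2$ on a Hilbert space,
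\[\Big\|\sum_{\nu}T_\nu\otimes G_\nu\Big\|\leq\Big\|\sum_{\nu}T_\nu\otimes M(\sigma_\nu)\Big\|\leq\left(1+\frac{1}{L}\right)^{\frac12}\Big\|\sum_{\nu}T_\nu\otimes G_\nu\Big\|.\]
\begin{proof}
For a multi-index $\alpha=(\alpha_0,\alpha_1)$, let $\gamma_\alpha$ be the number of $n\in\mathbb{N}_B$ with $(\Omega_0(n),\Omega_1(n))=\alpha$. Let $v_\alpha$ be the normalized indicator sequence of this set of integers. The $v_\alpha$ are orthonormal, and $u_0=v_{10}$ and $u_1=v_{01}$. Twisting a finitely supported sequence $a$ on $\mathbb{N}_B$ produces the polynomial
\[\sum_n a_n\chi_w(n)=\sum_\alpha\sqrt{\gamma_\alpha}\,\langle a,v_\alpha\rangle\,w^\alpha.\]
Since $\chi_w(mn)=\chi_w(m)\chi_w(n)$, the average \eqref{eq:sigma} gives
\[\sum_{m,n}\sigma_\nu(mn)a_mb_n=\frac{1}{L}\sum_{\alpha+\beta=(2-\nu,\nu)}\sqrt{\gamma_\alpha\gamma_\beta}\,\langle a,v_\alpha\rangle\langle b,v_\beta\rangle.\]
Only six multi-indices occur, and
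\[\gamma_{00}=1,\qquad\gamma_{10}=\gamma_{01}=L,\qquad\gamma_{11}=L^2,\qquad\gamma_{20}=\gamma_{02}=\frac{L(L+1)}{2}.\]
Put $\theta^2=(L+1)/(2L)$ with $\theta>0$. The operator $\sum T_\nu\otimes M(\sigma_\nu)$ is the direct sum of a zero operator and
\[\begin{pmatrix}
0&0&0&\theta T_0&T_1&\theta T_2\\
0&T_0&T_1&0&0&0\\
0&T_1&T_2&0&0&0\\
\theta T_0&0&0&0&0&0\\
T_1&0&0&0&0&0\\
\theta T_2&0&0&0&0&0
\end{pmatrix},\]
written with respect to $v_{00},v_{10},v_{01},v_{20},v_{11},v_{02}$. The central $2\times2$ block is $\Gamma=\sum T_\nu\otimes G_\nu$. This proves the first assertion and the lower estimate.

The norm of the whole matrix is the largest of the norms of $\Gamma$, the first row and the first column. Since $2\theta^2\geq1$,
\[\theta^2T_0T_0^\ast+T_1T_1^\ast+\theta^2T_2T_2^\ast\leq\theta^2\big(T_0T_0^\ast+T_1T_1^\ast\big)+\theta^2\big(T_1T_1^\ast+T_2T_2^\ast\big).\]
The expressions in parentheses are the diagonal entries of $\Gamma\Gamma^\ast$. Hence the squared norm of the first row is at most $2\theta^2\|\Gamma\|^2=(1+1/L)\|\Gamma\|^2$. The first column is estimated in the same way, using $\Gamma^\ast\Gamma$.
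\end{proof}
\end{lem}

\begin{rem}
Two distinct primes $p$ and $q$ contribute two entries to the central block of $M(\sigma_\nu)$, but only one entry to its first row. The resulting factor $\sqrt2$ is just enough to pay for the passage from the operator norm to the Hilbert--Schmidt norm of a $2\times2$ matrix. For larger matrices it is not enough, and we will instead use many blocks.
\end{rem}

\subsection{} Let $Q$ be a finite set. To each $c\in Q$ we assign a set $B^c$ of $2L$ primes, with the sets pairwise disjoint, and we form the sequences $\sigma^c_\nu$, $u^c_0$ and $u^c_1$ as above. For $z\in\{0,1,2\}^Q$, let $\sigma_z$ be the Dirichlet convolution of the sequences $\sigma^c_{z(c)}$. For $x\in\{0,1\}^Q$, let $u_x$ be the Dirichlet convolution of the sequences $u^c_{x(c)}$. The $u_x$ are orthonormal.

The matrix $G_z=\bigotimes_{c}G_{z(c)}$ is indexed by $\{0,1\}^Q$, and its entry at $(x,y)$ is $1$ if $x+y=z$ and $0$ otherwise.

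\begin{lem} \label{lem:cube}
We have $\langle M(\sigma_z)u_y,u_x\rangle=G_z(x,y)$. Moreover, for all bounded operators $T_z$ on a Hilbert space,
\[\Big\|\sum_{z}T_z\otimes G_z\Big\|\leq\Big\|\sum_{z}T_z\otimes M(\sigma_z)\Big\|\leq\left(1+\frac{1}{L}\right)^{\frac{|Q|}{2}}\Big\|\sum_{z}T_z\otimes G_z\Big\|.\]
\begin{proof}
By \eqref{eq:tensor}, $M(\sigma_z)$ is the tensor product of the matrices $M(\sigma^c_{z(c)})$. The first assertion therefore follows from Lemma~\ref{lem:block}. For the inequalities, replace $M(\sigma^c_\nu)$ by $G_\nu$ for one $c$ at a time. At each step Lemma~\ref{lem:block} applies, with all the other tensor factors absorbed into the operator coefficients.
\end{proof}
\end{lem}

% PROOF
\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:universal}} \label{sec:proof}
\noindent We first prove Theorem~\ref{thm:universal} by placing an arbitrary array inside the matrices of Lemma~\ref{lem:cube}. One further variable then carries the array to prescribed scales of $\lambda$, and Theorem~\ref{thm:main} follows.

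\subsection{} Let $Q$ be the grid $\{1,\ldots,r\}^2$, and identify $\{0,1\}^Q$ with the family of subsets of $Q$. Let $x_j$ be the $j$th row and $y_k$ the $k$th column of the grid, and put
\[z_{jk}=x_j+y_k\in\{0,1,2\}^Q.\]
These $r^2$ points are distinct, since $z_{jk}$ takes the value $2$ at $(j,k)$ and nowhere else.

\begin{lem} \label{lem:grid}
If $r\geq2$, then $\big\|\sum_{j,k}T_{jk}\otimes G_{z_{jk}}\big\|=\|T\|_{\mathrm{sym}}$ for every array $T$ of operators.
\begin{proof}
Form a graph on the subsets of $Q$ by joining $x$ and $y$ with an edge labelled $(j,k)$ when $x+y=z_{jk}$. There are no loops, because $z_{jk}$ takes the value $1$. Our operator has the entry $T_{jk}$ at $(x,y)$ and at $(y,x)$ for each such edge, and all its other entries vanish. It is thus a direct sum over the connected components of the graph, which we now determine.

A vertex $x$ meets at most one edge with the label $(j,k)$, and it meets one precisely when
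\[(j,k)\in x\subseteq x_j\cup y_k.\]
Suppose that $x$ meets edges with different labels $(j,k)$ and $(j',k')$. Then $(j',k')$ belongs to $x_j\cup y_k$, so $j'=j$ or $k'=k$. The intersection of $x_j\cup y_k$ and $x_{j'}\cup y_{k'}$ is $x_j$ in the first case and $y_k$ in the second. Hence every vertex of degree at least $2$ is contained in a row or in a column.

Let $x=\{j\}\times J$ with $|J|\geq2$. The edges at $x$ have the labels $(j,k)$ for $k\in J$, and they lead to the vertices
\[y_k\cup(x_j\setminus x),\qquad k\in J.\]
If $x=x_j$, these vertices are the $r$ columns. If $x\neq x_j$, none of them is contained in a row or a column, so they all have degree $1$. Subsets of a column behave in the same way.

Consequently, one component is the complete bipartite graph between $\{x_j\}$ and $\{y_k\}$, in which the edge from $x_j$ to $y_k$ has the label $(j,k)$. It contributes the operator
\[\begin{pmatrix}0&(T_{jk})_{j,k}\\(T_{kj})_{j,k}&0\end{pmatrix},\]
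whose norm is $\|T\|_{\mathrm{sym}}$.

Every other component is an isolated vertex or a star, possibly with a single edge, whose labels are distinct and lie in one row or one column of the grid. A star contributes an operator $\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$, where $R$ is a row and $S$ a column formed from the corresponding entries $T_{jk}$. Each of $R$ and $S$ is a submatrix of $(T_{jk})_{j,k}$ or of $(T_{kj})_{j,k}$, so its norm is at most $\|T\|_{\mathrm{sym}}$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Split $\mathscr{P}$ into $r^2$ sets $B^c$ of $2L$ primes, indexed by the grid, and put
\[\rho_{jk}=\sigma_{z_{jk}},\qquad\xi_j=u_{x_j},\qquad\eta_k=u_{y_k}.\]
These sequences are nonnegative and have the stated supports. Part (a) follows from the first assertion of Lemma~\ref{lem:cube}, because the points $z_{jk}$ are distinct. Part (b) follows from Lemma~\ref{lem:cube} and Lemma~\ref{lem:grid}.
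\end{proof}

\subsection{} In the next lemma we twist a scalar matrix on both sides by powers of $2^{-s}$. Matrix valued symbols of this kind are familiar from the operator valued theory, see \cite{HP,NPTV}. Theorem~\ref{thm:universal} is what makes the symbol scalar.

\begin{lem} \label{lem:transfer}
In the setting of Theorem~\ref{thm:universal}, suppose that $2\notin\mathscr{P}$. Let $A$ be a complex $r\times r$ matrix, let $a_1,\ldots,a_r$ be nonnegative integers, and put
\[\rho=\sum_{j,k}A_{jk}\,\delta_{2^{a_j+a_k}}*\rho_{jk}.\]
Then $\|M(\rho)\|\leq(1+1/L)^{r^2/2}\|A\|$. Moreover, for every $\Psi\colon\mathbb{N}^2\to\mathbb{C}$,
\[\big\|\big(\Psi(m,n)\rho(mn)\big)_{m,n}\big\|\geq\big\|\big(\Psi_{jk}A_{jk}\big)_{j,k}\big\|,\]
where $\Psi_{jk}$ is a convex combination of the values $\Psi(2^{a_j}m,2^{a_k}n)$ for which $\xi_j(m)\eta_k(n)\neq0$.
\begin{proof}
By \eqref{eq:tensor}, we have $M(\rho)=\sum T_{jk}\otimes M(\rho_{jk})$ with $T_{jk}=A_{jk}M(\delta_{2^{a_j+a_k}})$. We identify $\ell^2(\mathbb{N}_{\{2\}})$ with $H^2(\mathbb{D})$ through $w=2^{-s}$. The bilinear form of $(T_{jk})_{j,k}$, evaluated at $(f_j)$ and $(g_k)$, is
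\[\int_{\mathbb{T}}\sum_{j,k}A_{jk}\,\big(\overline{w}^{a_j}f_j(w)\big)\big(\overline{w}^{a_k}g_k(w)\big)\,d\mu(w).\]
The integrand is bounded in modulus by $\|A\|(\sum|f_j(w)|^2)^{1/2}(\sum|g_k(w)|^2)^{1/2}$. Hence $\|(T_{jk})_{j,k}\|\leq\|A\|$ by the Cauchy--Schwarz inequality. Each $T_{jk}$ is a symmetric matrix, so $(T_{kj})_{j,k}$ is the transpose of $(T_{jk})_{j,k}$ and has the same norm. The first estimate now follows from Theorem~\ref{thm:universal}~(b).

For the second, we compress $(\Psi(m,n)\rho(mn))$ to the orthonormal systems $\{\delta_{2^{a_j}}*\xi_j\}$ and $\{\delta_{2^{a_k}}*\eta_k\}$. Suppose that $\xi_j(m)\eta_k(n)\neq0$. By Theorem~\ref{thm:universal}~(a) and nonnegativity, $\rho_{j'k'}(mn)=0$ unless $(j',k')=(j,k)$. Since $mn$ is odd, we get $\rho(2^{a_j+a_k}mn)=A_{jk}\rho_{jk}(mn)$. The entry of the compression at $(j,k)$ is therefore
\[A_{jk}\sum_{m,n}\Psi(2^{a_j}m,2^{a_k}n)\,\rho_{jk}(mn)\xi_j(m)\eta_k(n).\]
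The weights $\rho_{jk}(mn)\xi_j(m)\eta_k(n)$ are nonnegative, and by (a) their sum is $1$.
\end{proof}
\end{lem}

\subsection{} We can now estimate $C_\lambda(N)$. For the lower bound we test on a section of the discrete Hilbert transform, as Kwapie\'n and Pe\l{}czy\'nski \cite{KP} did for the triangular projection.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $N$ be large. We choose
\[r=\lfloor\log\log N\rfloor,\qquad L=r^3,\qquad a_j=r^42^j,\]
and let $\mathscr{P}$ consist of the first $2r^5$ odd primes. For large $r$ these primes are at most $r^6$, so a product of $r^2$ of them is at most $2^{r^3}$.

Let $A_{jk}=1/(\pi(k-j))$ for $j\neq k$, and let $A_{jj}=0$. Hilbert's inequality states that $\|A\|\leq1$. The sequence $\rho$ of Lemma~\ref{lem:transfer} thus satisfies
\begin{equation} \label{eq:small}
\|M(\rho)\|\leq e^{1/(2r)}.
\end{equation}
It is supported in $[1,N]$, because every $n$ in its support obeys
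\[\log n\leq\big(2r^42^r+2r^3\big)\log2\leq e^r\leq\log N\]
when $r$ is large.

If $m$ is in the support of some $\xi_j$ or $\eta_k$, then $0\leq\lambda(m)\leq r^3\lambda(2)$ for either choice of $\lambda$. Hence
\[\lambda(2^{a_j}m)=\lambda(2)a_j\big(1+\mathcal{O}(1/r)\big).\]
We apply Lemma~\ref{lem:transfer} with $\Psi(m,n)=\lambda(n)/\lambda(mn)$ and find that, uniformly in $j$ and $k$,
\[\Psi_{jk}=\frac{2^k}{2^j+2^k}+\mathcal{O}\left(\frac1r\right).\]
Testing $(\Psi_{jk}A_{jk})$ on the unit vector $r^{-1/2}(1,\ldots,1)$, and pairing $(j,k)$ with $(k,j)$, we obtain
\begin{align*}
\|M_\lambda(\rho)\|\geq\frac1r\sum_{j,k}\Psi_{jk}A_{jk}&=\frac{1}{\pi r}\sum_{h=1}^{r-1}\frac{r-h}{h}\cdot\frac{2^h-1}{2^h+1}+\mathcal{O}\left(\frac{\log r}{r}\right)\\
&=\frac{\log r}{\pi}+\mathcal{O}(1).
\end{align*}
Together with \eqref{eq:small}, this gives $C_\lambda(N)\geq\pi^{-1}\log\log\log N-\mathcal{O}(1)$.
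\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\rho$ be supported in $[1,N]$. The first column of $M_\lambda(\rho)$ vanishes, and its first row has norm at most $\|M(\rho)\|$. It remains to treat the indices $2\leq m,n\leq N$.

Put $t_n=\log\lambda(n)$, so that $|t_n|\leq U=\log\log N+1$. A standard Fourier integral gives
\[\frac{\lambda(n)}{\lambda(mn)}=\frac12+\frac12\tanh\left(\frac{t_n-t_m}{2}\right)=\frac12+\int_0^\infty\frac{\sin(x(t_n-t_m))}{\sinh(\pi x)}\,dx.\]
Entrywise multiplication by $e^{\pm ix(t_n-t_m)}$ preserves the norm of any matrix, so multiplication by $\sin(x(t_n-t_m))$ has norm at most $1$. Its norm is also at most $2xU$, since
\[\sin(x(t_n-t_m))=\cos(xt_m)\sin(xt_n)-\sin(xt_m)\cos(xt_n).\]
Consequently
\[C_\lambda(N)\leq\frac32+\int_0^\infty\frac{\min(1,2xU)}{\sinh(\pi x)}\,dx=\frac{\log U}{\pi}+\mathcal{O}(1).\qedhere\]
\end{proof}

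\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $\mathscr{K}=\mathscr{K}_\lambda$, then the two norms are equivalent by the open mapping theorem. In view of \eqref{eq:dual}, the constants $C_\lambda(N)$ would be bounded, which they are not.

Finally, consider the closure in the operator norm of the Helson matrices with finitely supported $\rho$. All its elements are compact Helson matrices. If $M_\lambda(\rho)$ were bounded for each of them, the closed graph theorem would again give $C_\lambda(N)\ll1$.
\end{proof}

% FURTHER RESULTS
\section{Multipliers, Embeddings and Projections} \label{sec:more}
\subsection{} The multiplier in Theorem~\ref{thm:main} depends only on the ratio $\lambda(n)/\lambda(m)$. Among continuous functions of this ratio, the only ones that act boundedly on Helson matrices are those that act boundedly on all matrices. The last step of the proof is the usual argument for Toeplitz Schur multipliers, compare \cite{bennett}.

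\begin{thm} \label{thm:multiplier}
Let $\psi\colon\mathbb{R}\to\mathbb{C}$ be continuous and let $C>0$. The estimate
\begin{equation} \label{eq:multiplier}
\left\|\left(\psi\left(\log\frac{\lambda(n)}{\lambda(m)}\right)\rho(mn)\right)_{m,n\geq2}\right\|\leq C\|M(\rho)\|
\end{equation}
holds for every finitely supported $\rho$ if and only if $\psi(t)=\int_{\mathbb{R}}e^{-itx}\,d\omega(x)$ for a complex measure $\omega$ of total variation at most $C$.
\begin{proof}
The condition is sufficient, because multiplication by $(\lambda(n)/\lambda(m))^{-ix}$ preserves the norm of every matrix.

Conversely, assume \eqref{eq:multiplier}. Fix $h>0$, and use Lemma~\ref{lem:transfer} with $a_j=\lfloor Xe^{hj}\rfloor$. As $X\to\infty$, with $r$ and $L$ fixed, we have $\Psi_{jk}\to\psi(h(k-j))$. We then let $L\to\infty$ and conclude that
\[\big\|\big(\psi(h(k-j))A_{jk}\big)_{j,k}\big\|\leq C\|A\|\]
for every $r\times r$ matrix $A$.

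Let $g$ be smooth with compact support, put $\widehat g(x)=\int g(t)e^{-itx}\,dt$, and take $A_{jk}=hg(h(k-j))$. The norm of this Toeplitz matrix is at most the supremum of its symbol. By Poisson summation, this supremum tends to $\|\widehat g\|_\infty$ as $h\to0$. We test on the constant unit vector, and let first $r\to\infty$ and then $h\to0$, to get
\[\left|\int_{\mathbb{R}}\psi(t)g(t)\,dt\right|\leq C\|\widehat g\|_\infty.\]
The Hahn--Banach theorem and the Riesz representation theorem yield $\omega$.
\end{proof}
\end{thm}

\begin{cor} \label{cor:imaginary}
Let $\tau\neq0$ be real. The map $\sum c_nn^{-s}\mapsto\sum_{n\geq2}\lambda(n)^{i\tau}c_nn^{-s}$ is unbounded on $\mathscr{K}$.
\begin{proof}
Suppose that it is bounded. By \eqref{eq:dual}, entrywise multiplication by $\lambda(mn)^{i\tau}$ is then bounded on Helson matrices. For $m,n\geq2$,
\[\lambda(mn)^{i\tau}=\lambda(m)^{i\tau}\big(1+\lambda(n)/\lambda(m)\big)^{i\tau},\]
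so \eqref{eq:multiplier} holds with $\psi(t)=(1+e^t)^{i\tau}$. If $\psi$ is the Fourier transform of $\omega$, then its mean values over $[0,X]$ and over $[-X,0]$ both tend to $\omega(\{0\})$. But here they tend to $0$ and to $1$.
\end{proof}
\end{cor}

\begin{rem}
For $\lambda=\Omega$, the map in Corollary~\ref{cor:imaginary} is bounded on $\mathscr{H}^1$. To see this, twist by $w^{\Omega(n)}\chi(n)$ as in \cite{BB}, apply Stein's multiplier theorem for $H^1(\mathbb{D})$ \cite{stein} in the variable $w$, and integrate over $\chi\in\mathbb{T}^\infty$. Hence this part of Littlewood--Paley theory holds in $\mathscr{H}^1$ and fails in $\mathscr{K}$.
\end{rem}

\subsection{} Saksman and Seip \cite[Problem~3.1]{SS} asked what should replace Nehari's theorem on $\mathbb{T}^\infty$. The theorem of Ortega-Cerd\`a and Seip says that the Riesz projection of $L^\infty(\mathbb{T}^\infty)$ does not give all bounded Helson matrices. We do not offer a replacement, but we can show that no other measure space and no other bounded linear map will do. Let $S_1^r$ denote the $r\times r$ matrices with the trace norm.

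\begin{thm} \label{thm:trace}
For every $r\geq2$ and $\varepsilon>0$, there are linear maps $J\colon S_1^r\to\mathscr{K}$ and $R\colon\mathscr{K}\to S_1^r$ with $RJ=I$ and $\|J\|\|R\|\leq1+\varepsilon$. Consequently $\mathscr{K}$ is not isomorphic to a subspace of any $L^1$ space, and no bounded linear operator maps an $L^\infty$ space onto the space of bounded Helson matrices.
\begin{proof}
Apply Theorem~\ref{thm:universal} with $(1+1/L)^{r^2/2}\leq1+\varepsilon$. Let $f_j$ and $g_k$ be the Dirichlet polynomials with coefficients $\xi_j$ and $\eta_k$, and put
\[JX=\sum_{j,k}X_{jk}f_jg_k\qquad\text{and}\qquad RF=\big([F,\rho_{jk}]\big)_{j,k}.\]
If $X$ has rank one, then $JX$ is a single product, and orthonormality gives $\|JX\|_{\mathscr{K}}\leq\|X\|_{S_1^r}$. Hence $\|J\|\leq1$. Part (a) gives $RJ=I$. Part (b) and \eqref{eq:dual} give
\[\Big|\sum_{j,k}A_{jk}[F,\rho_{jk}]\Big|\leq(1+\varepsilon)\|A\|\|F\|_{\mathscr{K}}\]
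for every scalar matrix $A$, so $\|R\|\leq1+\varepsilon$.

It is known that the spaces $S_1^r$ do not embed uniformly into $L^1$ \cite{mccarthy,pisier}, and we recall why. Suppose that they do, and let $h_{jk}\in L^1$ be the images of the matrix units. For unimodular numbers $\theta_{jk}$, Khintchine's inequality in two sets of variables gives
\[\int_{\mathbb{T}^{2r}}\Big\|\sum_{j,k}\theta_{jk}w_jw_k'h_{jk}\Big\|_{L^1}\,d\mu(w,w')\asymp\Big\|\Big(\sum_{j,k}|h_{jk}|^2\Big)^{\frac12}\Big\|_{L^1}\]
with absolute constants. The right hand side does not depend on $\theta$. However, the trace norm of $(\theta_{jk}w_jw_k')$ is $r$ if $\theta_{jk}=1$, and it is $r^{3/2}$ if $\theta_{jk}=e^{2\pi ijk/r}$. This is a contradiction for large $r$.

Finally, the adjoint of a surjection from $L^\infty$ onto $\mathscr{K}^\ast$ would embed $\mathscr{K}$ into $(L^\infty)^\ast$, which is an $L^1$ space by Kakutani's theorem.
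\end{proof}
\end{thm}

\subsection{} We end with another use of averages of twists. Let $S_q$ be the Schatten class on $\ell^2$, with norm $\|\cdot\|_q$. Brevig and Miheisi \cite{BM} proved that the orthogonal projection onto the Helson matrices is unbounded on $S_q$ for $q\neq2$, and that the same is true for a large class of weighted projections. We can exclude all projections.

\begin{thm} \label{thm:projection}
Let $1\leq q<\infty$ and $q\neq2$. There is no bounded projection from $S_q$ onto its subspace of Helson matrices.
\begin{proof}
Fix an integer $k\geq2$. Call a nonzero, finitely supported sequence $\rho$ admissible if it is supported on products of $k$ distinct primes. For such $\rho$ we write $M(\rho)=\sum_{j=0}^kM^j(\rho)$, where $M^j(\rho)$ consists of the rows with $\Omega(m)=j$. Define
\[\kappa_j=\inf\left\{\frac{\|M^j(\rho)\|_q}{\|M(\rho)\|_q}\,:\,\rho\text{ admissible}\right\}.\]
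We claim that a bounded projection $P$ must satisfy
\begin{equation} \label{eq:kappa}
1\leq\|P\|\sum_{j=0}^k\kappa_j.
\end{equation}

Let $B$ be a finite set of at least $k$ primes. The twists $(X_{mn})\mapsto(\chi(mn)X_{mn})$, with $\chi$ completely multiplicative and unimodular, and the permutations of $B$ generate a compact group. This group acts strongly continuously by isometries on $S_q$ and preserves the Helson matrices. Averaging the conjugates of $P$, we get a projection $P_B$ onto the same subspace which commutes with the group and satisfies $\|P_B\|\leq\|P\|$.

Since $P_B$ commutes with the twists, it maps the matrix unit at $(m,n)$ to a multiple of $M(\delta_{mn})$. If $mn$ is a product of $k$ distinct primes from $B$, then permutation invariance shows that the multiple depends only on $\Omega(m)$. Hence there are numbers $c_j$ such that
\[P_BM^j(\rho)=c_jM(\rho)\]
for every admissible $\rho$ supported in $\mathbb{N}_B$. We have $\sum c_j=1$, because $P_B$ fixes $M(\rho)$. By choosing $B$ so large that it supports almost extremal sequences for all the $\kappa_j$, we obtain \eqref{eq:kappa}.

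Now let $\rho$ be the indicator of $H$ pairwise coprime products of $k$ distinct primes. Then
\[\|M^0(\rho)\|_q=\|M^k(\rho)\|_q=H^{\frac12},\qquad\|M^j(\rho)\|_q=\left(H\binom{k}{j}\right)^{\frac1q}\quad(0<j<k).\]
If $q>2$, we let $H\to\infty$ to see that $\kappa_j=0$ for $0<j<k$. The case $H=1$, where $\|M(\rho)\|_q=2^{k/q}$, gives $\kappa_0,\kappa_k\leq2^{-k/q}$. This contradicts \eqref{eq:kappa} for large $k$.

If $q<2$, we take $k=4$. The same example with $H\to\infty$ gives $\kappa_0=\kappa_4=0$. For the remaining values of $j$ we use two more examples and the inequality
\[\|X\|_q\leq(\operatorname{rank}X)^{\frac1q-\frac12}\|X\|_2.\]
In these examples all indexed letters denote distinct primes, and $1\leq a,b,c\leq H$.

Let $\rho$ be the indicator of the integers $x_ax_a'y_by_b'$. Then $M^1(\rho)$ has $4H$ nonzero rows and $4H^2$ nonzero entries, so $\|M^1(\rho)\|_q\ll H^{1/q+1/2}$. The same bound holds for its transpose $M^3(\rho)$. The rows $x_ay_b$ and the columns $x_a'y_b'$ form an identity matrix, so $\|M(\rho)\|_q\geq H^{2/q}$. Hence $\kappa_1=\kappa_3=0$.

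Finally, let $\rho$ be the indicator of the integers $x_ay_bz_cp_{abc}$. Then $M^2(\rho)$ has $6H^3$ nonzero entries, each lying in one of the $3H^2$ rows or $3H^2$ columns indexed by $x_ay_b$, $x_az_c$ and $y_bz_c$. Thus $\|M^2(\rho)\|_q\ll H^{2/q+1/2}$. The rows $p_{abc}$ and the columns $x_ay_bz_c$ form an identity matrix, so $\|M(\rho)\|_q\geq H^{3/q}$. Hence $\kappa_2=0$, and \eqref{eq:kappa} fails again.
\end{proof}
\end{thm}

% REFERENCES
\end{document}
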